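\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\de}{\mathrm{d}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\diam}{diam}

\title{Lower bounds for the spectrum of hyperbolic 3-manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
{\small
\textsc{Résumé.---}
Nous redémontrons de façon courte les minorations de P.~Jammes pour le spectre
des 1-formes coexactes des 3-variétés hyperboliques de volume borné. Une
primitive explicite sur les tubes de Margulis et une troncature remplacent le
recollement de \v Cech-de~Rham.

\medskip
\textsc{Abstract.---}
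We give a short proof of P.~Jammes's lower bounds for the eigenvalues $\mu_i$
of the Laplacian on coexact 1-forms of a closed hyperbolic 3-manifold. For
volume at most $V$, diameter $d$ and $k$ thin components, we obtain
$\mu_1\geq c(V)/(d^2e^{2kd})$, which gains a factor $d$, and
$\mu_{k+1}\geq c(V)/d^2$. The proof rests on an explicit primitive on Margulis
tubes and one cut-off. It also shows that every oriented cusped manifold of
finite volume is a limit of closed fillings with $\mu_1\geq c/d^2$.

\medskip
Keywords: Hodge Laplacian, coexact forms, Margulis tubes, Dehn filling.
}

\section{Introduction}

This article is concerned with the speed at which eigenvalues of the Hodge
Laplacian can tend to zero when closed hyperbolic 3-manifolds degenerate with
bounded volume. Our purpose is to simplify the proof of the known lower bounds
in terms of the diameter.

B.~Colbois and G.~Courtois \cite{cc90} showed that such a degeneration
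produces small eigenvalues on 1-forms. J.~McGowan \cite{mc93} proved that only
a bounded number of them lie below $c/d^2$, where $d$ is the diameter, and
J.~Dodziuk and McGowan \cite{dm95} found the rate at which they accumulate.
The first eigenvalue was bounded from below by P.~Jammes \cite{ja12}.
Inequalities of Cheeger type for 1-forms have since been found
\cite{ls18,bc21,ru26}. They leave an isoperimetric ratio to be estimated, and
their constants depend on the injectivity radius or on the diameter. We know
of no earlier proof of Jammes's theorem other than his own.

Let us fix the notation. For a closed connected hyperbolic 3-manifold $M$, we
write $0<\mu_1(M)\leq\mu_2(M)\leq\ldots$ for the eigenvalues of the Hodge
Laplacian on coexact 1-forms. On these forms the Rayleigh quotient is
$\|\de\alpha\|^2/\|\alpha\|^2$, where $\|\cdot\|$ is the $L^2$ norm. We fix a
Margulis constant $\varepsilon_0$, and denote by $k$ the number of components
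of the $\varepsilon_0$-thin part of $M$.

\begin{theo}[\cite{ja12}]\label{intro:jammes}
Closed hyperbolic 3-manifolds of volume at most $V$ satisfy
$\mu_1\geq c/(d^3e^{2kd})$ and $\mu_{k+1}\geq c/d^2$, with $c=c(V)>0$.
\end{theo}

We prove the following statement. It contains Theorem~\ref{intro:jammes},
because the Margulis lemma gives a universal positive lower bound for $d$.

\begin{theo}\label{intro:th1}
Given $V>0$, there is $c>0$ such that every closed hyperbolic 3-manifold $M$
of volume at most $V$ satisfies
$$\mu_1(M)\geq\frac c{d^2e^{2kd}}\qquad\text{and}\qquad
\mu_{k+1}(M)\geq\frac c{d^2}.$$
\end{theo}

The same argument gives the second theorem of \cite{ja12}, with the addition
that the fillings converge to the given manifold whatever its number of cusps.

\begin{theo}\label{intro:th2}
Every oriented non-compact hyperbolic 3-manifold $M_\infty$ of finite volume
is the geometric limit of closed Dehn fillings $M_j$, of diameter
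$d_j\to\infty$, such that $\mu_1(M_j)\geq c/d_j^2$ with $c>0$ independent
of~$j$.
\end{theo}

The proof in \cite{ja12} first bounds the spectra of the thick part, of the
tubes and of their overlaps. For the tubes it uses a theorem on the invariance
of eigenforms under circle actions, followed by weighted Sobolev inequalities.
These bounds are glued by a chase in the \v Cech--de~Rham complex, which
extends a lemma of McGowan and takes as input a section of a Mayer--Vietoris
map. The index $k+1$ comes from the fact that exactly half of the first
cohomology of the boundary of a 3-manifold extends to its interior.

Here we need neither the gluing lemma, nor the invariance theorem, nor the
half-dimension lemma. Given a coexact form $\alpha$, we write down a primitive
of $\de\alpha$ on each tube and estimate it by the Cauchy--Schwarz inequality.
We cut these primitives off and subtract their differentials from
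$\de\alpha$. What remains is supported in the thick part, whose geometry is
fixed, and its cohomology class lies in the span of at most $k$ integer
vectors, one for each tube. Counting dimensions bounds $\mu_{k+1}$, and
Cramer's rule bounds $\mu_1$.

Several of the ideas are borrowed. Bounding eigenvalues by constructing
primitives goes back to \cite{do82,mc93}. The symmetry of the tubes is
exploited in \cite{dm95,ja12}. The use of an integer determinant, and of
slopes of the form $(1,j)$ for Theorem~\ref{intro:th2}, is due to Jammes. The
homotopy from a form to its average under a compact group is \'E.~Cartan's
classical argument, and J.~Brock and N.~Dunfield average harmonic forms on
tubes in \cite[Lemma~6.1]{bd17}. Local primitives with $L^2$ bounds are also
the tool of \cite{aaglz}, in a setting of bounded geometry.

Section~\ref{topo} recalls the two standard inputs, which are the
J{\o}rgensen--Thurston theory and Hodge theory on a fixed compact manifold.
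Section~\ref{thin} treats the tubes, Section~\ref{cut} carries out the
cut-off, and Section~\ref{spectrum} proves the two theorems. Manifolds are
oriented, except in the last paragraph of the proof of
Theorem~\ref{intro:th1}.

\section{Geometry and cohomology of hyperbolic 3-manifolds}\label{topo}

\subsection{Geometry of degenerating sequences}

The $\varepsilon$-thin part of a hyperbolic manifold is the set of points
lying on a non-contractible loop of length less than $\varepsilon$. Its
complement is the $\varepsilon$-thick part. If the manifold is closed and
$\varepsilon\leq\varepsilon_0$, the thin part has one component around each
primitive closed geodesic of length less than $\varepsilon$.

A \emph{tube} $\T$ of radius $R$ is an embedded closed $R$-neighbourhood of a
simple closed geodesic, called its core. If the core has length $l$, the
metric is
\begin{equation}\label{topo:g}
\de r^2+\cosh^2r\,\de t^2+\sinh^2r\,\de\theta^2,
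\qquad 0\leq r\leq R,\quad(t,\theta)\in\R^2/\Lambda,
\end{equation}
where the lattice $\Lambda$ is generated by $(0,2\pi)$ and a vector
$(l,\vartheta)$. The $\theta$-circles are the \emph{meridians}. The closed
form $\de t$ is smooth on $\T$. For functions $a,b$ of $r$ we have
\begin{equation}\label{topo:norm}
\|a\,\de t+b\,\de\theta\|^2=\|\de r\wedge(a\,\de t+b\,\de\theta)\|^2
=2\pi l\int_0^R(a^2\tanh r+b^2\coth r)\,\de r.
\end{equation}

We use the following classical theorem; see
\cite[\S\S5.8, 5.11, 5.12]{th80} and \cite[Chapter~E]{bp92}.

\begin{theo}[J{\o}rgensen, Thurston]\label{topo:jt}\leavevmode
\begin{enumerate}
\item A sequence of pairwise non-isometric closed hyperbolic 3-manifolds of
bounded volume has a subsequence $(M_j)$ converging geometrically to a
hyperbolic manifold $M_\infty$ of finite volume with $n\geq1$ cusps.
\item Conversely, given such an $M_\infty$, choose for each $j$ a primitive
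homology class on each cusp torus, all with lengths tending to infinity
with~$j$. The Dehn fillings $M_j$ along these classes are hyperbolic for
large~$j$ and converge geometrically to $M_\infty$.
\item In both cases, fix a small enough $\varepsilon>0$. For large $j$, the
$\varepsilon$-thin part of $M_j$ is the interior of $n$ disjoint tubes, whose
core lengths tend to $0$ and whose radii tend to infinity. There is a
2-bi-Lipschitz diffeomorphism from the $\varepsilon$-thick part of $M_\infty$
onto that of $M_j$. In the second case it sends the chosen classes to the
meridians.
\end{enumerate}
\end{theo}

From now on $M=M_j$ is a term of such a sequence, with $j$ large. \emph{The
letter $C$ denotes positive constants that may depend on the sequence, but not
on $j$.} Fix $\varepsilon<\varepsilon_0/4$ as in the theorem. Let $N$ be the
$\varepsilon$-thick part of $M$, identified with that of $M_\infty$.

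Increase the radius of each of the $n$ tubes by $1$. Call the results
$\T_1,\ldots,\T_n$, their radii $R_i\geq2$ and their core lengths $l_i$.
By \eqref{topo:g}, the radial map $r\mapsto r+1$ multiplies lengths in
$\{r\geq1\}$ by a factor between $1$ and $4$. Hence the $\T_i$ are tubes lying
in distinct components of the $\varepsilon_0$-thin part, and each
$\partial\T_i$ is 8-bi-Lipschitz to a fixed torus. In particular its intrinsic
diameter is bounded above, and its area $2\pi l_i\sinh R_i\cosh R_i$ is
bounded below. Setting $w_i=l_i^{-1/2}$ and $R=\max_iR_i$, we therefore have
\begin{equation}\label{topo:bounds}
n\leq k,\qquad R\leq d,\qquad\diam\partial\T_i\leq C,\qquad
w_i\leq C\sinh R_i.
\end{equation}
Note that $N\cap\T_i$ is the collar $\{R_i-1\leq r\leq R_i\}$.

\subsection{A cohomological lemma}

Fix closed 1-forms $h_1,\ldots,h_q$ on $N$, independent of $j$ and with
integer periods, whose classes form a basis of $H^1(N;\R)$. For a closed
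2-form $\omega$ with compact support in the interior of $N$, put
$$[\omega]=\Bigl(\int_N\omega\wedge h_1,\ldots,\int_N\omega\wedge h_q\Bigr)
\in\R^q.$$

\begin{lem}\label{topo:thick}
We have $|[\omega]|\leq C\|\omega\|$. If $[\omega]=0$, then $\omega=\de\xi$
for a smooth 1-form $\xi$ on $N$ whose pull-back to $\partial N$ vanishes and
which satisfies $\|\xi\|\leq C\|\omega\|$.
\end{lem}

\begin{proof}
We may use the fixed metric of $M_\infty$, since this changes norms by a
bounded factor. The first claim is the Cauchy--Schwarz inequality. If
$[\omega]=0$, then $\omega$ is zero in $H^2(N,\partial N;\R)$ by
Poincar\'e--Lefschetz duality. The Hodge decomposition with relative boundary
conditions \cite[Chapter~5, \S9]{ta96} then gives $\omega=\de\xi$ with
$\xi=\delta G\omega$, where $G$ is the Green operator. This form has zero
pull-back to $\partial N$, and $\delta G$ is a fixed bounded operator
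on~$L^2$.
\end{proof}

\section{Primitives on the thin part}\label{thin}

\begin{lem}\label{thin:tube}
Let $\T$ be a tube of radius $R$ and core length $l$, whose boundary has
intrinsic diameter $D$. Every smooth 1-form $\alpha$ on $\T$ can be written
$$\alpha=\de f+x\,\frac{\de t}l+\beta,$$
where $f$ and $\beta$ are smooth, the real number $x$ depends linearly on
$\alpha$, and
$$\|\beta\|_{\{r\geq R-\rho\}}\leq\bigl(D+\sqrt{\rho R}\,\bigr)\|\de\alpha\|
\qquad\text{for }0\leq\rho\leq R.$$
\end{lem}

\begin{proof}
The torus $\R^2/\Lambda$ acts isometrically on $\T$ by translating
$(t,\theta)$. Let $\bar\alpha$ be the average of $\alpha$ under this action.
A vector $X\in\R^2$ defines a Killing field, with flow $\varphi_{sX}$, and
Cartan's formula gives
$$\varphi_X^*\alpha-\alpha
=\de\int_0^1\varphi_{sX}^*(\iota_X\alpha)\,\de s
+\int_0^1\varphi_{sX}^*(\iota_X\de\alpha)\,\de s.$$
Average this identity over $X$ in the Dirichlet domain of $\Lambda$ centred
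at~$0$, for the flat metric of $\partial\T$. These fields have length at most
$D$ on $\partial\T$, and hence on all of $\T$ by \eqref{topo:g}. We obtain
\begin{equation}\label{thin:average}
\alpha=\bar\alpha+\de f_0+\beta_0,\qquad\|\beta_0\|\leq D\|\de\alpha\|.
\end{equation}

Let $f_1(p)$ be the integral of $\bar\alpha$ along the perpendicular from the
core to $p$. This function is smooth and depends only on $r$, so that
$$\bar\alpha=\de f_1+a(r)\,\de t+b(r)\,\de\theta.$$
Here $b(0)=0$, because $\partial_\theta$ vanishes on the core. Set
$$f=f_0+f_1,\qquad x=l\,a(R),\qquad
\gamma=(a-a(R))\,\de t+b\,\de\theta,\qquad\beta=\beta_0+\gamma.$$
Since $\tanh$ increases and $\coth$ decreases, the Cauchy--Schwarz inequality
gives
\begin{align*}
(a(r)-a(R))^2\tanh r&\leq R\int_r^Ra'(s)^2\tanh s\,\de s,\\
b(r)^2\coth r&\leq R\int_0^rb'(s)^2\coth s\,\de s.
\end{align*}
Add these inequalities and integrate over $R-\rho\leq r\leq R$. By
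\eqref{topo:norm}, and because averaging does not increase norms,
$$\|\gamma\|^2_{\{r\geq R-\rho\}}\leq\rho R\,\|\de\bar\alpha\|^2
\leq\rho R\,\|\de\alpha\|^2.$$
Together with \eqref{thin:average}, this proves the lemma.
\end{proof}

\section{Bounding coexact forms by means of a cut-off}\label{cut}

Fix a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,\frac13]$
and to $1$ on $[\frac23,\infty)$. On $\T_i$ put
$$\chi_i=\chi(R_i-r),\qquad\tau_i=\chi_i\,\frac{\de t}{l_i},$$
and extend both by zero to $M$. The form $\de\tau_i$ is supported in the
interior of $N$, so we may define $v_i=[\de\tau_i]\in\R^q$. Let $m_i$ be a
meridian on the boundary component $\Sigma_i=\partial N\cap\T_i$ of $N$.
For a closed 1-form $h$ on $N$, Stokes's formula gives
$\int_N\de\tau_i\wedge h=\int_{\Sigma_i}l_i^{-1}\de t\wedge h=\pm\int_{m_i}h$.
Thus
\begin{equation}\label{cut:integer}
v_i=\pm\Bigl(\int_{m_i}h_1,\ldots,\int_{m_i}h_q\Bigr)\in\Z^q.
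\end{equation}
From \eqref{topo:norm} and Lemma~\ref{topo:thick} we also get
\begin{equation}\label{cut:tau}
\|\tau_i\|\leq C\sqrt R\,w_i,\qquad\|\de\tau_i\|\leq Cw_i,\qquad
|v_i|\leq Cw_i.
\end{equation}
Let $E\subset\R^q$ be the span of $v_1,\ldots,v_n$. All three eigenvalue
bounds will come from the next inequality.

\begin{proposition}\label{cut:main}
There is a linear map $\alpha\mapsto v(\alpha)$ from the smooth coexact
1-forms of $M$ to $E$ such that $|v(\alpha)|\leq C\sqrt R\,\|\de\alpha\|$ and,
for every way of writing $v(\alpha)=\sum_iy_iv_i$,
\begin{equation}\label{cut:ineq}
\|\alpha\|\leq CR\,\|\de\alpha\|+C\sqrt R\,\sum_iw_i|y_i|.
\end{equation}
\end{proposition}

\begin{proof}
On $\T_i$, write $\alpha=\de f_i+x_i\,\de t/l_i+\beta_i$ as in
Lemma~\ref{thin:tube}, and define $v(\alpha)=\sum_ix_iv_i$. Put
$$\beta=\sum_i\chi_i\beta_i,\qquad
\omega=\de(\alpha-\beta)
=\Bigl(1-\sum_i\chi_i\Bigr)\de\alpha-\sum_i\de\chi_i\wedge\beta_i.$$
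The lemma, with $\rho=R_i$ and then with $\rho=1$, gives
\begin{equation}\label{cut:beta}
\|\beta\|\leq CR\,\|\de\alpha\|,\qquad
\|\omega\|\leq C\sqrt R\,\|\de\alpha\|.
\end{equation}
The form $\alpha-\beta-\sum_i(x_i\tau_i+\de(\chi_if_i))$ is supported in the
interior of $N$, and its differential is $\omega-\sum_ix_i\,\de\tau_i$. By
Stokes's formula, $[\omega]=v(\alpha)$. The bound on $|v(\alpha)|$ now follows
from Lemma~\ref{topo:thick}.

Suppose that $v(\alpha)=\sum_iy_iv_i$, and put $\tau=\sum_iy_i\tau_i$. Then
$[\omega-\de\tau]=0$, so Lemma~\ref{topo:thick} provides a primitive $\xi$ of
$\omega-\de\tau$ on $N$. Extend $\xi$ by zero. Its pull-back to $\partial N$
vanishes, so Stokes's formula has no boundary term, and
$\de\xi=\omega-\de\tau$ holds on $M$ in the sense of distributions. Hence
$\alpha-(\beta+\tau+\xi)$ is a closed $L^2$ form, and is orthogonal to the
coexact form $\alpha$. Consequently
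$$\|\alpha\|\leq\|\beta+\tau+\xi\|
\leq\|\beta\|+\|\tau\|+C\|\omega\|+C\|\de\tau\|.$$
We conclude with \eqref{cut:tau} and \eqref{cut:beta}.
\end{proof}

\section{Spectrum of hyperbolic manifolds}\label{spectrum}

\begin{proof}[Proof of Theorem~\ref{intro:th1}]
If the theorem fails, then $\min(d^2e^{2kd}\mu_1,\,d^2\mu_{k+1})$ tends to $0$
along a sequence of pairwise non-isometric manifolds of volume at most~$V$. By
Theorem~\ref{topo:jt} we may assume that this sequence is of the kind
considered above. It is therefore enough to prove the two bounds with
constants independent of $j$.

Since $\dim E\leq k$, the span of the first $k+1$ coexact eigenforms contains
a form $\alpha\neq0$ with $v(\alpha)=0$. Taking all $y_i=0$ in
\eqref{cut:ineq}, we find
$$\mu_{k+1}(M)\geq\frac{\|\de\alpha\|^2}{\|\alpha\|^2}\geq\frac1{CR^2}
\geq\frac1{Cd^2}.$$

Now let $\alpha$ be any coexact form. Extract from the $v_i$ a basis
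$(v_i)_{i\in I}$ of $E$, and write $v(\alpha)=\sum_{i\in I}y_iv_i$. The
multivector $\bigwedge_{s\in I}v_s$ is non-zero and has integer coordinates by
\eqref{cut:integer}, so its Euclidean norm is at least $1$. Thus, for
$i\in I$,
$$|y_i|\leq|y_i|\,\Bigl|\bigwedge_{s\in I}v_s\Bigr|
=\Bigl|v(\alpha)\wedge\bigwedge_{s\in I\setminus\{i\}}v_s\Bigr|
\leq C\,|v(\alpha)|\prod_{s\in I\setminus\{i\}}w_s.$$
By \eqref{topo:bounds} we have $w_s\leq Ce^d$ and $|I|\leq n\leq k$, so that
$$w_i|y_i|\leq Ce^{kd}|v(\alpha)|\leq Ce^{kd}\sqrt R\,\|\de\alpha\|.$$
Then \eqref{cut:ineq} gives $\|\alpha\|\leq Cd\,e^{kd}\|\de\alpha\|$, which is
the bound on $\mu_1$. This completes the proof for oriented manifolds.

For a sequence of non-orientable manifolds, apply the construction to their
orientation covers $M$, keeping $k$ and $d$ for the quotients. There are
infinitely many distinct covers, since each has a finite isometry group. The
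deck involution $\sigma$ permutes the $\T_i$, with at most $k$ orbits, and we
still have $R\leq d$. Only $\sigma$-invariant forms $\alpha$ need be
considered. As $x_i/l_i$ is the mean of $\alpha(\partial_t)$ on
$\partial\T_i$, the form $\sum_ix_i\tau_i$ is then invariant too. Hence
$v(\alpha)$ lies in the span of the integer vectors
$[\de(\tau_i+\sigma^*\tau_i)]=v_i\pm v_{\sigma(i)}$, one for each orbit. Since
$w_{\sigma(i)}=w_i$, the two preceding paragraphs apply with these vectors in
place of the $v_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:th2}]
For a 1-cycle $u$ in $N$, put $P(u)=(\int_uh_1,\ldots,\int_uh_q)$. Choose
primitive classes $u_i\in H_1(\Sigma_i;\Z)$ so that the span of
$P(u_1),\ldots,P(u_n)$ has the largest possible dimension, and let
$(P(u_i))_{i\in I}$ be a basis of this span. Complete each $u_i$ to a basis
$(u_i,u_i')$ of $H_1(\Sigma_i;\Z)$, and let $M_j$ be the filling with
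meridians $m_i=ju_i+u_i'$. By Theorem~\ref{topo:jt}, the $M_j$ are hyperbolic
for large $j$ and converge to $M_\infty$, and $d_j\geq R\to\infty$.

By \eqref{cut:integer}, $\pm v_i/j=P(m_i)/j$ tends to $P(u_i)$. So for large
$j$ and all real~$y_i$,
$$j\sum_{i\in I}|y_i|\leq C\,\Bigl|\sum_{i\in I}y_iv_i\Bigr|.$$
In particular the vectors $(v_i)_{i\in I}$ are independent. The $m_i$ are
primitive, so these vectors form a basis of $E$ by the maximality in the
choice of the $u_i$.

The least length of a curve of class $m_i$ on the flat torus $\partial\T_i$ is
$2\pi\sinh R_i$. This torus is 8-bi-Lipschitz to a fixed one, so
$\sinh R_i\leq Cj$, and $w_i\leq Cj$ by \eqref{topo:bounds}. Given a coexact
form $\alpha$, write $v(\alpha)=\sum_{i\in I}y_iv_i$. Then
$$\sum_{i\in I}w_i|y_i|\leq C\,|v(\alpha)|\leq C\sqrt R\,\|\de\alpha\|,$$
and \eqref{cut:ineq} gives
$\|\alpha\|\leq CR\,\|\de\alpha\|\leq Cd_j\|\de\alpha\|$.
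\end{proof}

\end{document}
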